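\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\begin{document}

\title{Synchronization at zero Lyapunov exponent survives a weakly
attractive wall}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study, on the infinite line, the Langevin equation of Mu{\~n}oz and
Pastor-Satorras for synchronization transitions, which describes a
Kardar-Parisi-Zhang interface below a wall. We prove that for a finite
range of \emph{attractive} walls: i) the system synchronizes from every
bounded initial condition when the largest Lyapunov exponent $\Lambda$
is negative or zero, so that there is no coexistence region; ii) it
stays unsynchronized for every $\Lambda>0$; and iii) the order parameter
is at most linear in $\Lambda$, which excludes both a discontinuous
transition and directed percolation. Transitions at a negative Lyapunov
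exponent therefore require an attraction above a strictly positive
threshold. The proof rests on a Lyapunov functional built from an
auxiliary Brownian motion.
\end{abstract}
\maketitle

Two copies of a spatially extended chaotic system, coupled to each other
or driven by a common noise, can become identical when the coupling is
strong enough. This synchronization transition (ST) comes in two kinds
\cite{PK,Baroni,Ahlers}. In the first, linear stability decides: the
transition occurs where the largest Lyapunov exponent $\Lambda$
vanishes, and it belongs to the multiplicative noise (MN) class. In the
second, finite perturbations survive although infinitesimal ones decay.
The transition then occurs at $\Lambda<0$, and it is found to be either
in the directed percolation (DP) class or discontinuous.

Mu{\~n}oz and Pastor-Satorras \cite{MPS} described both kinds by one
It\^o equation for the synchronization error $\phi\ge0$,
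\begin{equation}
\begin{split}
\partial_t\phi&=D\nabla^2\phi-V'(\phi)+\sigma\phi\,\eta,\\
V(\phi)&=a\phi^2+b\phi^3+c\phi^4,
\end{split}
\label{model}
\end{equation}
with $c>0$ and $\eta$ a unit space-time white noise. The height
$h=\ln\phi$ obeys the Kardar-Parisi-Zhang (KPZ) equation below a wall,
which is repulsive for $b>0$ and attractive for $b<0$. Their simulations
gave an MN transition for $b=1$. For $b=-3$ they gave a DP or an
apparently first order transition, with a window in which the two phases
coexist. They drew the dividing line at $b=0$, with the proviso that $b$
stands for a renormalized value.

Whether fluctuations really move this line is a delicate question.
Without noise, every $b<0$ produces bistability. With noise, the KPZ
nonlinearity helps the attraction, because the sloped edges of a
detached patch pull it back to the wall \cite{HLMP}. A finite threshold
of attraction is nevertheless expected from studies of wetting, where it
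is known exactly under detailed balance and numerically otherwise
\cite{MH,HLMP,Santos,Barato}. For a repulsive wall, a scaling argument
gives an order parameter exponent $\beta>1$ \cite{TGM}, and simulations
give a decay exponent $\theta=1.184(10)$ \cite{Kissinger}. The rigorous
results we know that relate survival to noise strength or to $\Lambda$
concern finite rings \cite{KKMS,FS}, or branching systems, which have no
cooperative term \cite{CY}. They do not decide whether an attractive
wall can hold an infinite interface.

In this Letter we prove that a weak attraction cannot do so in one
dimension. Measuring $x$, $t$ and $\phi$ in units of $2D/\sigma^2$,
$2D/\sigma^4$ and $\sigma^2/\sqrt{8cD}$ turns Eq.~(\ref{model}) into
\begin{equation}
\partial_t\phi=\tfrac12\phi''+r\phi+\phi f(\phi)+\phi\,\eta,
\qquad f=g\phi-\phi^2,
\label{eq}
\end{equation}
where
\[
r=-\frac{4aD}{\sigma^4},\qquad
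g=-\frac{3b}{\sigma^2}\sqrt{\frac{D}{2c}},\qquad
\Lambda=r-\frac1{24}.
\]
Attraction means $g>0$. We start from $\phi=M>0$ everywhere; by
comparison, our upper bounds then hold for all initial data below $M$.
With $\langle\cdot\rangle$ the noise average, let
$\rho(t)=\langle\phi(0,t)\rangle$, $H(t)=\langle h(0,t)\rangle$ and
$\rho_T=T^{-1}\int_0^T\rho\,dt$.

\medskip
\noindent{\bf Theorem.} {\it There is an absolute constant $g_0>0$ such
that the following holds for all $g\le g_0$ and $M>0$. If
$\Lambda\ge-1/48$, then for every $T>0$
\begin{equation}
H(T)+g_0\int_0^T\rho(t)\,dt\le\ln M+\Lambda T+1 .
\label{main}
\end{equation}
Moreover, $\rho_T\to0$ for every $\Lambda\le0$, while for $\Lambda>0$}
\begin{equation}
0<\liminf_{T\to\infty}\rho_T\le\limsup_{T\to\infty}\rho_T
\le\Lambda/g_0 .
\label{order}
\end{equation}

Thus, throughout the range $b\ge-(g_0/3)\sigma^2\sqrt{2c/D}$, the
critical point is exactly $a_c=-\sigma^4/(96D)$. The transition is
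continuous, and if the order parameter vanishes as $\Lambda^\beta$ then
$\beta\ge1$, against $\beta\approx0.276$ for DP \cite{Haye}. For
$\Lambda<0$, Eq.~(\ref{main}) and comparison show that the interface
leaves the wall at a mean speed of at least $\min(|\Lambda|,1/48)$.

The mechanism is intermittency. At $\Lambda=0$ the typical solution of
the linearized equation does not grow exponentially, but its mean grows
at rate $1/24$. A part of the interface that comes close enough to feel
the attraction therefore tends to go on and hit the wall, and the
repulsion it meets there outweighs a weak attraction. We must show that
this remains true for the rare parts of the interface that set its
velocity.

We use the following standard facts. Solutions are unique, are ordered
by their initial data and drifts, and respect monotone limits of the
initial data \cite{comparison}. Let $Z$ solve the linear equation
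($f=0$). On bounded time intervals, all $L^n$ norms of its propagator
are bounded by multiples of the heat kernel, and $Z(x,t)$ has negative
moments of all orders \cite{positivity}. If $Z$ starts from the
indicator of an interval, $\sup_{x,t\le T}e^{A|x|}Z$ has moments of all
orders for every $A$. If $Z$ starts from $1$, then
$t^{-1}\ln Z(0,t)\to\Lambda$ in $L^1$ \cite{CG}.

Two consequences will control all integrals. First, the drift in
Eq.~(\ref{eq}) is at most $C_A-A\phi$ for any $A$. Comparison with a
strongly damped linear equation then gives
$\sup_{x,t}\langle\phi^n\rangle<\infty$ for all $n$. Second, let
$\phi$ and $Z$ both start from $M\mathbf 1_I$, with $I=[-\ell,\ell]$
and $\ell\ge1$. For $0\le g\le1$ and $t\le T$,
\begin{equation}
e^{-T}Z/(1+Z^*)\le\phi\le e^{T}Z,\qquad Z^*=\sup_{x,t\le T}Z .
\label{sandwich}
\end{equation}
The upper bound follows from $f\le1$. For the lower one, compare with
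the $g=0$ solution started from $\lambda M\mathbf 1_I$, $\lambda\le1$,
whose killing rate is at most $1$ on the event $\lambda Z^*\le1$.

By comparison it suffices to prove Eq.~(\ref{main}) for $g\ge0$. In
steps i)--iii) the profile $\phi$ is continuous, positive, and decays
faster than any exponential, as it does for the interval data above.
Constants $C$ in these steps are absolute.

\medskip
i) {\bf An exact balance:} Let $B$ be a two-sided standard Brownian
motion, independent of $\eta$, and let $\E$ denote its average. Define
\[
\Omega=\int\phi\,e^{B}dx,\quad F=\E\ln\Omega,\quad
p=\frac{\phi e^{B}}{\Omega},\quad w=\E\frac{e^{B}}{\Omega}.
\]
Then $w=\delta F/\delta\phi$, and $\phi w=\E p$ is a probability
density. We write $\overline{q}=\int q\,\phi w\,dx$.

To differentiate $w$, introduce the independent variables
\[
S_\pm(x)=\int_0^\infty\phi(x\pm z)\,e^{B(x\pm z)-B(x)}dz .
\]
With $S=S_-+S_+$ we have $w=\E[1/S]$ and $p=\phi/S$. Put
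$\partial_\pm=\partial/\partial S_\pm$ and
$\vartheta_\pm=S_\pm\partial_\pm$. As $x$ increases, $S_-$ is a
diffusion with generator $\frac12\vartheta_-^2+\phi\,\partial_-$, and
the same is true of $S_+$ as $x$ decreases. If $R(S_-,S_+)$ is
homogeneous of degree $-1$, then $(\vartheta_-+\vartheta_+)R=-R$, so
\[
\partial_x\E R=\E\big[\tfrac12(\vartheta_+-\vartheta_-)R
+\phi\,(\partial_--\partial_+)R\big].
\]
Applying this twice, with $\omega=(S_--S_+)/S$, gives
\begin{equation}
w'=\E\frac{\omega}{2S},\qquad
w''=\E\Big[\frac{2\omega^2-1}{4S}+\frac{\phi}{S^2}\Big].
\label{w}
\end{equation}
In particular $|w'|\le w/2$. Since $\omega(x)=2\int_{-\infty}^xp-1$, we
have $\int p\,\omega^2=1/3$, and hence
$\int\phi w''=-\frac1{12}+\E\int p^2$. The It\^o drift of $F$ under
Eq.~(\ref{eq}) is therefore
\begin{equation}
\begin{split}
\LL F&=\int\phi\,(\tfrac12w''+rw+fw)-\tfrac12\E\int p^2\\
&=\Lambda+g\,\overline{\phi}-\overline{\phi^2}.
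\end{split}
\label{LF}
\end{equation}
This identity is a form of the invariance of Brownian motion under the
KPZ equation \cite{BG,GQ}; related Brownian averages appear in
Ref.~\cite{GK}. The term to be controlled is $g\overline\phi$, which
near $\phi=0$ exceeds $\overline{\phi^2}$ however small $g$ is.

\medskip
ii) {\bf A sampling inequality:} Fix $\kappa=1/400$ and let
$m_0=e^{-\kappa|\cdot|}*\phi$. We claim that, for every profile and
every $y$,
\begin{equation}
\int e^{-\kappa|x-y|}\,\frac{\phi(x)w(x)}{m_0(x)}\,dx\le C\,w(y).
\label{sample}
\end{equation}
In words, draw $x$ from $\phi w$, and then draw a nearby point $y$ with
weight $e^{-\kappa|x-y|}\phi(y)$. The law of $y$ is at most $C\phi w$.

We first need an estimate on a half-line. Let $\psi\ge0$ be continuous
and rapidly decaying, with $\int_0^\infty\psi e^{-\kappa z}dz\le N$.
Put $U=\int_0^\infty\psi e^{B}dz$, $G(\lambda)=\E e^{-\lambda U}$ and
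$\lambda_*=1/(eN)$. Then
\begin{equation}
G(\lambda_*e^{-s})\le(1+s)\,e^{\kappa s}\,G(\lambda_*),\qquad s\ge0 .
\label{slope}
\end{equation}
By approximation we may take $\psi$ supported in $[0,L]$ and the bound
by $N$ strict. Let
\[
v(z,u)=-\partial_u\ln\E\exp\Big(-e^u\!\int_z^L\!
\psi(z')e^{B(z')-B(z)}dz'\Big).
\]
The Feynman-Kac formula gives
$-v_z-\frac12v_{uu}+vv_u=\psi e^u$, with $v(L,u)=0$. Define $\zeta(z)$
by
\[
e^{-\zeta(z)}=e^{\kappa z}\Big(N-\int_0^z\psi e^{-\kappa z'}dz'\Big),
\]
so that $\zeta'+\kappa=\psi e^{\zeta}$. In the region $u<\zeta(z)$, the
function $\hat v=\kappa+1/(\zeta-u)$ satisfies
\[
-\hat v_z-\tfrac12\hat v_{uu}+\hat v\hat v_u
=\frac{\psi e^{\zeta}}{(\zeta-u)^2}\ge\psi e^u ,
\]
because $s^2e^{-s}<1$ for $s>0$. The difference $v-\hat v$ is negative
at $z=L$, as $u\to-\infty$, and as $u\uparrow\zeta$. Since
$\hat v_u>0$, the maximum principle gives $v\le\hat v$. Integrating in
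$u$ at $z=0$, where $\zeta=-\ln N$, proves Eq.~(\ref{slope}).

Now $\E(1+\lambda U)^{-1/2}
=\pi^{-1/2}\int_0^\infty s^{-1/2}e^{-s}G(\lambda s)\,ds$, and $G$ is
decreasing. With $\kappa'=3\kappa/2<1/2$, Eq.~(\ref{slope}) thus implies
\begin{equation}
\E(1+\lambda U)^{-1/2}\le
C\max\{1,(\lambda N)^{-\kappa'}\}\,G(\lambda_*).
\label{half}
\end{equation}

To prove Eq.~(\ref{sample}), take $y=0$ and $B(0)=0$, and by symmetry
consider only $x>0$. On $J=[n,n+1]$ we have
$m_0\ge e^{-\kappa}m_0(n)$. Summing over $n\ge0$, it suffices to show
\begin{equation}
\E\int_Jp\le C\,m_0(n)\,e^{(\kappa-\kappa^2/8)n}\,w(0).
\label{block}
\end{equation}
Both sides are unchanged when $\phi$ is multiplied by a constant, so we
set $m_0(n)=1$. Then $\int_J\phi\le e^\kappa$. Let $Y=\max_JB$ and
$Y'=B(n+1)$, and decompose
\[
\Omega=U_-+\int_0^{n+1}\phi e^B+e^{Y'}U_+ ,
\]
where $U_-=S_-(0)$ and $U_+=S_+(n+1)$. These two variables and the path
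$B$ on $[0,n+1]$ are independent. Equation~(\ref{half}) applies to $U_-$
with $N=e^{\kappa n}$, and to $U_+$ with $N=e^\kappa$. Call $G_-$ and
$G_+$ the corresponding values of $G(\lambda_*)$.

On the event $Y\le\kappa n/2$ we have
$\int_Jp\le e^{\kappa+\kappa n/2}/\Omega$. Since $w(0)=\E[1/\Omega]$,
this event contributes at most the right side of Eq.~(\ref{block}). On
the event $Y>\kappa n/2$ we use
\[
\int_Jp\le e^{\kappa}(1+e^{-Y}U_-)^{-1/2}(1+e^{Y'-Y}U_+)^{-1/2}.
\]
By Eq.~(\ref{half}), its contribution is at most $CG_-G_+$ times
\[
\E\Big[\big(e^{\frac\kappa2(Y-\kappa n/2)}+e^{\kappa'(Y-\kappa n)}\big)
e^{\kappa'(Y-Y')}\Big]\le Ce^{-\kappa^2n/8}.
\]
Here $Y-B(n)$ and $Y-Y'$ have Gaussian tails and are independent of
$B(n)$. Averaging over $B(n)$ gives $e^{-\kappa^2n/8}$ for the first
term and $e^{-3\kappa^2n/8}$ for the second.

It remains to bound $G_-G_+$ by $w(0)$. Take $\lambda=e^{-\kappa n-3}$
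and use $1/\Omega\ge\lambda e^{-\lambda\Omega}$. The event that
$B(x)\le1+\kappa x$ on $[0,n+1]$ has probability at least
$1-e^{-2\kappa}$. On it, $\lambda\int_0^{n+1}\phi e^B\le1$ and
$\lambda e^{Y'}\le e^{-1-\kappa}$. Also $\lambda\le e^{-1-\kappa n}$.
Hence
\[
w(0)\ge e^{-1}(1-e^{-2\kappa})\,\lambda\,G_-G_+ ,
\]
that is, $G_-G_+\le Ce^{\kappa n}w(0)$. This proves Eqs.~(\ref{block})
and (\ref{sample}).

\medskip
iii) {\bf The corrector:} We now add a bounded term to $F$, in the
spirit of the averaged Lyapunov functions of persistence theory
\cite{FS}. Let
\begin{gather*}
k(x)=e^{-\kappa|x|}-4\kappa e^{-|x|},\qquad m=k*\phi,\\
\chi(m)=\frac{m}{1+m},\qquad\Theta=\overline{\chi(m)}\in[0,1].
\end{gather*}
The wide part of $k$ picks up the growth of the mean. The narrow part
makes a cusp at the origin, which produces a local term:
\[
k''=6\kappa\,\delta+\kappa^2e^{-\kappa|x|}-4\kappa e^{-|x|}.
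\]
It follows that $(1-4\kappa)m_0\le m\le m_0$, that
$|m'|\le5\kappa m_0\le m$, and that $m''\ge6\kappa\phi-4\kappa m_0$.
Since $|w'|\le w/2$ and $(1-4\kappa)/48\ge13\kappa/2$, we obtain for
$r\ge1/48$
\begin{equation}
m''+(w'/w)\,m'+rm\ge6\kappa\phi .
\label{growth}
\end{equation}
This is where the growth of the mean enters, and $r\ge1/48$ is the
condition $\Lambda\ge-1/48$.

For a fixed function $\Psi(x)$, the average $\overline\Psi$ is the
derivative of $F(\phi e^{\epsilon\Psi})$ at $\epsilon=0$. The field
$\phi e^{\epsilon\Psi}$ obeys Eq.~(\ref{eq}) with the same potential
$f(\phi)$ and the additional drift
$-\epsilon(\Psi'\phi'+\frac12\Psi''\phi)+O(\epsilon^2)$. Differentiating
Eq.~(\ref{LF}) therefore gives
\[
\LL\overline\Psi=\int\phi\,(\tfrac12w\Psi''+w'\Psi')
+\E\,\mathrm{Cov}_p(f,\Psi).
\]
For $\Psi=\chi(m)$ we add the evolution of $m$,
\[
\partial_tm=\tfrac12m''+rm+k*(\phi f)+k*(\phi\eta),
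\]
and its cross variation with the noise term $p\,(\eta-\int p\eta)$ of
$p$. Writing $\chi'$ and $\chi''$ for derivatives with respect to $m$,
we find $\LL\Theta=T_1+\dots+T_5$, where
\begin{align*}
T_1&=\overline{\chi'\,[m''+(w'/w)m'+rm]},\\
T_2&=\tfrac12\,\overline{\chi''\,[(m')^2+k^2*\phi^2]},\\
T_3&=\overline{\chi'\;k*(\phi f)},\\
T_4&=\E\int p\,\chi'\,[k(0)\phi-k*(\phi p)]\,dx,\\
T_5&=\E\,\mathrm{Cov}_p(f,\chi).
\end{align*}
Here and in Eq.~(\ref{LF}), It\^o's formula is justified by mollifying
$\phi$ in space and then removing the mollifier. By Eq.~(\ref{w}), all
terms are continuous functionals of $\phi$. They are bounded by
polynomials in $\sup_xe^{A|x|}\phi$ and $1/\int_0^1\phi$, whose moments
are finite by Eq.~(\ref{sandwich}).

Let $Q=(k*\phi^3)/m$. We use Eq.~(\ref{growth}) together with
$1-2m\le\chi'\le\min(1,1/m)$, $|\chi''|\le2$, $0<k\le1$,
$k(0)=1-4\kappa$ and $-\phi^2\le f\le g\phi$. These give
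\begin{align*}
T_1&\ge6\kappa\overline\phi-12\kappa\,\overline{\phi m},&
T_2&\ge-\overline{m^2}-\overline{k*\phi^2},\\
T_3&\ge-\overline Q,&
T_4&\ge-4\kappa\overline\phi-2\,\overline{\phi m},\\
T_5&\ge-g\overline\phi-\overline{\phi^2}.
\end{align*}
H\"older's inequality gives $k*\phi^2\le\|k\|_1Q$ and
$m^2\le\|k\|_1^2Q$, while $2\phi m\le\phi^2+m^2$. Finally, the sampling
inequality (\ref{sample}) gives
\[
\overline Q=\int dy\,\phi(y)^3\!\int dx\,k(x-y)\frac{\phi(x)w(x)}{m(x)}
\le C\,\overline{\phi^2}.
\]
Hence, for some absolute constant $C_1\ge1$,
\begin{equation}
\LL\Theta\ge(2\kappa-g)\,\overline\phi-C_1\overline{\phi^2}.
\label{LT}
\end{equation}
Set $g_0=\kappa/(2C_1)$. For $0\le g\le g_0$, Eqs.~(\ref{LF}) and
(\ref{LT}) combine into
\begin{equation}
\LL\,(F-\Theta/C_1)\le\Lambda-g_0\overline\phi ,
\label{lyap}
\end{equation}
which holds for every profile.

\medskip
iv) {\bf The infinite system:} Let $\phi^\ell$ start from
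$M\mathbf 1_I$. Integrating Eq.~(\ref{lyap}) and using
$0\le\Theta\le1$, we obtain
\begin{multline}
\langle F(\phi^\ell_T)\rangle-F(\mathbf 1_I)
+g_0\int_0^T\big\langle\overline{\phi^\ell}\big\rangle\,dt\\
\le\ln M+\Lambda T+1 .
\label{finite}
\end{multline}
Let $p_0=e^B\mathbf 1_I/\int_Ie^B$. Since $\int_0^\infty e^B=\infty$
almost surely, $e^{B(\pm\ell)}/\int_Ie^B\to0$ in probability as
$\ell\to\infty$. The weight that $\E p_0$ gives to points within a fixed
distance of $\pm\ell$ therefore vanishes. The averages
$\langle\ln\phi^\ell(x,T)\rangle$ and $\langle\phi^\ell(x,t)\rangle$ are
bounded on $I$, uniformly in $\ell$. By monotone convergence they tend
to $H(T)$ and $\rho(t)$ as the distance from $x$ to $\pm\ell$ grows.
Jensen's inequality then gives
\[
\langle F(\phi^\ell_T)\rangle-F(\mathbf 1_I)\ge
\int\E p_0\,\langle\ln\phi^\ell_T\rangle\,dx\to H(T).
\]
Next put $A=\int p_0\phi^\ell$ and
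$A'=\int_{I^c}\phi^\ell e^B/\int_Ie^B$. By the Cauchy-Schwarz
inequality,
\[
\int p\,\phi^\ell\ge\frac{A^2}{A+A'}\ge A-\min(A,A').
\]
Here $A$ is bounded in $L^2$ and $\E\langle A\rangle\to\rho(t)$. Also
$A'\to0$ in probability, because $\langle\phi^\ell\rangle$ has Gaussian
decay outside $I$, uniformly in $\ell$. Thus
$\liminf_\ell\langle\overline{\phi^\ell}\rangle\ge\rho(t)$, and Fatou's
lemma turns Eq.~(\ref{finite}) into Eq.~(\ref{main}).

\medskip
v) {\bf The transition:} To deduce the remaining statements we need a
lower bound on $H$. Return to flat initial data and fix $\tau>0$. The
Feynman-Kac formula reads
\[
\phi(0,t+\tau)=Z_\tau\,\mathsf P\Big[\phi(\gamma_t,t)\,
e^{\int_t^{t+\tau}f(\phi(\gamma_s,s))ds}\Big].
\]
Here $Z_\tau$ is the value at $(0,t+\tau)$ of the linear solution
started from $1$ at time $t$. The average $\mathsf P$ is over the
associated continuum directed polymer $\gamma$ \cite{AKQ}, and it is
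independent of $\phi(\cdot,t)$.

The density $P_s(x)$ of $\gamma_s$ is a propagator times a flat linear
solution, divided by $Z_\tau$. H\"older's inequality and the moment
bounds quoted above give $\int\langle P_s(x)^2\rangle^{1/2}dx\le C_\tau$.
The uniform moments of $\phi$ give
$\langle f^2\rangle^{1/2}\le\mathrm{const}\cdot\rho^{1/4}$. Jensen's
inequality and translation invariance now yield
\begin{equation}
H(t+\tau)\ge H(t)+\langle\ln Z_\tau\rangle
-C_\tau\int_t^{t+\tau}\rho^{1/4}ds ,
\label{lower}
\end{equation}
where $C_\tau$ depends on $\tau$, $\Lambda$, $g$ and an upper bound for
$M$.

If $\Lambda>0$, choose $\tau$ with $\langle\ln Z_\tau\rangle>0$. Since
$H\le\ln\rho$ is bounded above, summing Eq.~(\ref{lower}) shows that the
time average of $\rho^{1/4}$ stays bounded away from zero. By concavity,
so does $\rho_T$.

For the upper bound we may assume $g\ge0$ and $\Lambda\ge0$. Given
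$\epsilon>0$ and a large $T=n\tau$, compare with the solution at
$\Lambda=g=0$ started from $e^{-\epsilon T}$. That solution is at most
$e^{-\epsilon T}Z$, so it tends to zero in probability as $T\to\infty$,
uniformly for $t\le T$. Its moments are bounded, so its mean also tends
to zero uniformly. Summing Eq.~(\ref{lower}) for it gives
\[
H(T)/T\ge-\epsilon+\tau^{-1}\langle\ln Z_\tau\rangle_{\Lambda=0}-o(1).
\]
Insert this in Eq.~(\ref{main}), and let $n\to\infty$, then
$\tau\to\infty$ and $\epsilon\to0$. Since $\int_0^T\rho$ increases with
$T$, we obtain $\limsup\rho_T\le\Lambda/g_0$. In particular
$\rho_T\to0$ at $\Lambda=0$, and by comparison for all $\Lambda<0$. This
completes the proof.

\medskip
In conclusion, the sign of the bare coefficient $b$ does not determine
the kind of ST. Since the solution increases with $g$, the values of $g$
for which the transition lies at $\Lambda=0$ form a half-line, and we
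have shown that this half-line extends to strictly positive attraction.
Up to $g_0$ there is neither phase coexistence, nor a jump, nor DP
scaling. Because $g\propto\sigma^{-2}$, any given potential with $b<0$
enters this regime when the noise is strong enough, although it is
bistable without noise.

The critical point $a_c=-\sigma^4/(96D)$ is consistent with the value
$a\approx-0.01$ reported for $D=\sigma=1$ and a repulsive wall in
Ref.~\cite{MPS}. The attractive runs of that work correspond to
$g\approx1.0$ and $g\approx6.4$. They lie far above our $g_0$, which we
have not tried to optimize, so they do not conflict with the theorem.

We have not proved that the critical exponents for $0<g\le g_0$ equal
those of the repulsive wall, only that $\beta\ge1$. If one assumes the
KPZ law $H\sim-t^{1/3}$ at criticality, Eq.~(\ref{main}) also gives
$\theta\ge2/3$. The exact threshold of attraction, and the order of the
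transition beyond it, are not settled by this argument.

\end{document}
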